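\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\hf{{\hat f}}
\def\tr{{\textnormal{tr}}}
\def\Tr{{\textnormal{Tr}}}
\def\gr{{\textnormal{Gr}}}
\def\dist{{\textnormal{dist}}}

\begin{document}
\title{A short proof of the entropy formula for expansive principal algebraic actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bowen's formula for the sofic entropy of an expansive principal algebraic action of a residually finite group. Orthogonality of characters on a finite abelian group replaces the ergodic theory in the original argument.
\end{abstract}

\section{Introduction}

Fix a countably infinite group $\Gamma$ and an element $f$ of its integral group ring. The Pontryagin dual $X_f$ of the left module $\Z\Gamma/\Z\Gamma f$ is a compact abelian group, on which $\Gamma$ acts by automorphisms preserving the Haar probability measure $\mu_f$. The action is expansive exactly when $f$ has an inverse in $l^1(\Gamma)$ [DS07, theorem 3.2]. The Fuglede--Kadison determinant [FK52] of such an $f$ is given by
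$$\log\det f=\tfrac12\,\tr\log(f^*f),$$
where $f$ acts on $l^2(\Gamma)$ by left convolution and $\tr\, T=\langle T1_e,1_e\rangle$. Bowen [Bo11] showed that this number is the sofic entropy of $(X_f,\mu_f)$ when $\Gamma$ is residually finite and non-amenable. Our aim is an elementary proof of his theorem.

The formula goes back to Yuzvinskii [Yu67] for $\Z$ and to Lind, Schmidt and Ward [LSW90] for $\Z^d$. Deninger [De06] brought in the determinant, and Deninger and Schmidt [DS07] treated expansive actions of residually finite amenable groups. After [Bo11], Kerr and Li [KL11] computed the topological sofic entropy, and Bowen and Li [BL12] handled certain non-expansive actions. Hayes [Ha16a] then proved the formula for every sofic group and every $f$ that is injective on $l^2(\Gamma)$. Direct comparisons of Haar measure entropy with topological entropy appear in [GS15] and [Ha16b].

We use the definition of entropy from [Bo11]. Let $\{\Gamma_i\}_{i=1}^\infty$ be finite-index normal subgroups with $\lim_i\Gamma_i=\{e\}$, meaning that each $\gamma\ne e$ lies in only finitely many of them. Put $G_i=\Gamma/\Gamma_i$ and $N_i=|G_i|$, and let $\zeta_i$ be the uniform probability measure on $G_i$. Every finite subset of $\Gamma$ eventually injects into $G_i$, so $N_i\to\infty$.

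Suppose $\Gamma$ acts on a standard probability space $(X,\mu)$ preserving $\mu$, and $\phi$ is a measurable map from $X$ to a finite set $A$. For a finite $W\subset\Gamma$ and $\psi\in A^{G_i}$, write $\phi^W(x)=(\phi(wx))_{w\in W}$ and $\psi^W(g)=(\psi(gw^{-1}))_{w\in W}$. Set
$$h\big(\{\Gamma_i\},\phi\big):=\inf_W\inf_{\epsilon>0}\limsup_{i\to\infty}\frac1{N_i}\log\big|\{\psi\in A^{G_i}:\|\phi^W_*\mu-\psi^W_*\zeta_i\|_1<\epsilon\}\big|.$$
The maps $\psi$ counted here are called {\em models}. The map $\phi$ is {\em generating} if its translates generate the sigma algebra of $X$ up to null sets.

\begin{thm}[{[Bo10]}]\label{thm:K}
The number $h(\{\Gamma_i\},\phi)$ is the same for all generating maps $\phi$ with finite range.
\end{thm}

This common value is, by definition, the entropy $h(\{\Gamma_i\},X,\mu)$. We need no other fact from entropy theory. The result to be proved is the following.

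\begin{thm}\label{thm:main}
Let $\Gamma$ be countably infinite and let $f\in\Z\Gamma$ be invertible in $l^1(\Gamma)$. For every sequence of finite-index normal subgroups with $\lim_i\Gamma_i=\{e\}$,
$$h\big(\{\Gamma_i\},X_f,\mu_f\big)=\log\det f.$$
\end{thm}

Non-amenable groups are infinite, so this contains the main theorem of [Bo11]. As in that paper, we pass through periodic points. Let $X_i\subset X_f$ be the subgroup of points fixed by $\Gamma_i$, and let $\gr:=\limsup_i N_i^{-1}\log|X_i|$.

\begin{thm}\label{thm:periodic}
Under the same hypotheses, $h\big(\{\Gamma_i\},X_f,\mu_f\big)=\gr$.
\end{thm}

The difficulty is the lower bound, for which many individual periodic points must give models. In [Bo11] this takes three steps. The uniform measure on $X_i$ is shown to converge to $\mu_f$. Ergodicity of $\mu_f$ is deduced from weak containment and the strong ergodicity of Bernoulli shifts. Finally, a second formula for entropy uses ergodicity to pass from the average to individual points. The more general arguments of [Ha16a, \S 5] and [Ha16b] also start from convergence on average and then prove concentration.

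Here one computation replaces all three steps. The translates of a character are characters of the finite group $X_i$, so any two are equal or orthogonal. The mean square of their average is therefore the order of a stabilizer divided by $N_i$. Evaluating at a single point of $X_i$ bounds that order. Neither ergodicity nor non-amenability enters.

The remaining ingredients are borrowed, and are proved below to keep the paper self-contained. The generator is Bowen's, built on the coding map of [DS07]. The upper bound rests on his observation that a model is a periodic point with few corrections, and we only shorten the counting. The determinant limit is from [DS07], and is proved by polynomial approximation as in [Lu94]. Our test point is a periodized fundamental homoclinic point [LS99, DS07]. Its use is a finite, quantitative version of the familiar passage from homoclinic points to mixing (see [BL12, \S 4]). Second moment estimates for models go back to [Bo10], and Gaboriau and Seward [GS15, theorem 8.2] combine homoclinic points with the uniform measure on a finite group of models in the profinite case.

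\subsection{Organization}
\S\ref{sec:prelim} sets up the generator and restates the entropy in terms of periodic orbits. The upper bound is in \S\ref{sec:upper}. The character computation is in \S\ref{sec:equi}, and the lower bound is read off from it in \S\ref{sec:lower}. In \S\ref{sec:det} we identify $\gr$ with $\log\det f$.

\section{Preliminaries: the coding map}\label{sec:prelim}

This section fixes notation and recalls the generator of [Bo11]. The hypotheses of theorem \ref{thm:main} are in force from now on.

For functions on $\Gamma$ we write
$$(yu)(\gamma)=\sum_{\beta}y(\gamma\beta^{-1})u(\beta),\qquad u^*(\gamma)=u(\gamma^{-1}),\qquad \langle u,y\rangle=\sum_\gamma u(\gamma)y(\gamma).$$
The shift $(\gamma y)(\beta)=y(\gamma^{-1}\beta)$ commutes with right convolution. For real $a,u\in l^1(\Gamma)$ and $y\in l^\infty(\Gamma)$, absolute convergence gives $(ya)u=y(au)$ and
\begin{equation}\label{eq:adjoint}
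\langle a,yu^*\rangle=\langle au,y\rangle .
\end{equation}
With $\T=\R/\Z$, we have $X_f=\{x\in\T^\Gamma: xf^*=0\}$, acted on by the shift. The inverse $f^{-1}$ is real, and $\hf:=(f^{-1})^*$ is the inverse of $f^*$. Hence every bounded $z:\Gamma\to\Z$ determines a point
$$\xi(z):=z\hf \bmod 1\ \in X_f.$$

The $\mu_f$-distribution of $x(e)$ has at most countably many atoms. Choose $\kappa\in[0,1)$ that is not one of them. By invariance of $\mu_f$,
\begin{equation}\label{eq:kappa}
\mu_f\big(\{x:\ x(\gamma)\ne\kappa \bmod 1\textrm{ for all }\gamma\in\Gamma\}\big)=1.
\end{equation}
For $x\in X_f$, let $L(x)$ be its lift to $[\kappa,\kappa+1)^\Gamma$, and put
$$P(x):=L(x)f^*,\qquad \phi(x):=P(x)(e).$$
The values of $P(x)$ lie in the finite set $A:=\{k\in\Z:|k|\le 2\|f\|_1\}$. The map $P:X_f\to A^\Gamma$ is Borel and equivariant, and it is continuous at each point of the set in (\ref{eq:kappa}). Since $\hf\in l^1(\Gamma)$, each coordinate of $z\hf$ is a continuous function of $z\in A^\Gamma$. Moreover $P(x)\hf=L(x)$, so $\xi(P(x))=x$. Thus $x$ is a continuous function of the values $\phi(\gamma^{-1}x)=P(x)(\gamma)$, and $\phi$ is generating. Let $\nu:=P_*\mu_f$.

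We will twice use the standard {\em mapping theorem} [Bi99, theorem 2.7]: if a Borel map $F$ between compact metrizable spaces is continuous at $\eta$-almost every point, then the map $F_*$ on probability measures is weak* continuous at $\eta$.

\subsection{Preliminaries: periodic points}

Identify functions on $G_i$ with functions on $\Gamma$ fixed by $\Gamma_i$. If $y$ is such a function, let $m_y:=N_i^{-1}\sum_{g\in G_i}\delta_{gy}$ be the uniform measure on its orbit. For $z\in A^{G_i}$ we have $z(gw^{-1})=(g^{-1}z)(w^{-1})$, while $\phi(wx)=P(x)(w^{-1})$. So $z^W_*\zeta_i$ and $\phi^W_*\mu_f$ are the marginals of $m_z$ and $\nu$ on the coordinates $W^{-1}$. Closeness of finite marginals defines the weak* topology on probability measures on $A^\Gamma$. Therefore
\begin{equation}\label{eq:entropy}
h\big(\{\Gamma_i\},X_f,\mu_f\big)=\inf_U\limsup_{i\to\infty}\frac{\log|\Omega_i(U)|}{N_i},
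\end{equation}
where $U$ ranges over the weak* neighborhoods of $\nu$ and
$$\Omega_i(U):=\{z\in A^{G_i}:m_z\in U\}.$$

The operator $T_iy:=yf^*$ on $\R^{G_i}$ has an integer matrix, and its inverse is $y\mapsto y\hf$. Hence $X_i=T_i^{-1}\Z^{G_i}/\Z^{G_i}$ is finite, of order
\begin{equation}\label{eq:order}
|X_i|=[\Z^{G_i}:T_i\Z^{G_i}]=|\det T_i|.
\end{equation}

For $u\in l^1(\Gamma)$, define $u_i(s):=\sum_{\gamma\in s\Gamma_i}u(\gamma)$, a function on $G_i$. The triangle inequality and dominated convergence give
\begin{equation}\label{eq:fold}
\sum_{g\in G_i}|u_i(g)|\le\|u\|_1,\qquad \lim_{i\to\infty}u_i(s)=u(s)\quad(s\in\Gamma).
\end{equation}

\section{Counting models: upper bound}\label{sec:upper}

The upper bound comes from splitting $z\hf$ into its fractional and integer parts.

\begin{thm}\label{thm:upper}
$h\big(\{\Gamma_i\},X_f,\mu_f\big)\le\gr$.
\end{thm}

\begin{proof}
For $z\in A^\Gamma$ write $z\hf=L(\xi(z))+n_z$ with $n_z\in\Z^\Gamma$. Convolving with $f^*$ recovers $z$. So $z\mapsto(\xi(z),n_z)$ is injective. It is also equivariant, so it maps $A^{G_i}$ into $X_i\times\Z^{G_i}$.

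The bounded Borel function $J(z):=|n_z(e)|$ vanishes on the open set $\{z:\kappa<(z\hf)(e)<\kappa+1\}$. This set has full $\nu$-measure, by (\ref{eq:kappa}) and the identity $P(x)\hf=L(x)$. Let $0<\delta<1$. By the mapping theorem, $U:=\{\eta:\int J\,d\eta<\delta\}$ is a neighborhood of $\nu$. Every $z\in\Omega_i(U)$ satisfies
$$\sum_{g\in G_i}|n_z(g)|=N_i\int J\,dm_z<\delta N_i.$$
By injectivity,
$$|\Omega_i(U)|\,\delta^{\delta N_i}\le|X_i|\sum_{n\in\Z^{G_i}}\prod_{g\in G_i}\delta^{|n(g)|}=|X_i|\Big(\frac{1+\delta}{1-\delta}\Big)^{N_i}.$$
So by (\ref{eq:entropy}) the entropy is at most $\gr+\delta\log\frac1\delta+\log\frac{1+\delta}{1-\delta}$. Let $\delta\to0$.
\end{proof}

\section{Equidistribution}\label{sec:equi}

We now show that most periodic orbits are individually close to Haar measure.

\begin{thm}\label{thm:equi}
For every weak* neighborhood $V$ of $\mu_f$, the proportion of $x\in X_i$ with $m_x\in V$ tends to $1$.
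\end{thm}

\begin{proof}
The characters span a dense subspace of $C(X_f)$, and the nontrivial ones have $\mu_f$-integral zero. Hence $V$ contains a set of the form $\{\eta:|\int\chi\,d\eta|<\epsilon \textrm{ for all }\chi\in\mathcal F\}$, with $\mathcal F$ a finite set of nontrivial characters. By Chebyshev's inequality, it suffices to show for each nontrivial character $\chi$ that
$$v_i:=\frac1{|X_i|}\sum_{x\in X_i}\Big|\frac1{N_i}\sum_{g\in G_i}\chi(gx)\Big|^2\longrightarrow0.$$
Let $S_i:=\{g\in G_i:\chi(gx)=\chi(x)\textrm{ for all }x\in X_i\}$. The functions $x\mapsto\chi(gx)$ and $x\mapsto\chi(g'x)$ are characters of $X_i$. They coincide if $g'\in S_ig$, and otherwise they are distinct, hence orthogonal. Expanding the square gives
$$v_i=|S_i|/N_i.$$
Since $N_i\to\infty$, it remains to bound $|S_i|$.

By duality, $\chi(x)=\exp(2\pi\sqrt{-1}\,\langle a,x\rangle)$ for some $a\in\Z\Gamma\setminus\Z\Gamma f$. Put $u:=af^{-1}\in l^1(\Gamma)$. A summable integer-valued function has finite support, and $uf=a\notin\Z\Gamma f$. So $u(s)\notin\Z$ for some $s\in\Gamma$. Consider the point $p:=\xi(1_{s\Gamma_i})\in X_i$. For $g\in G_i$, equation (\ref{eq:adjoint}) gives, modulo $1$,
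$$\langle a,gp\rangle=\langle a,1_{gs\Gamma_i}\hf\rangle=\langle u,1_{gs\Gamma_i}\rangle=u_i(gs).$$
If $g\in S_i$, it follows that $u_i(gs)=u_i(s)\bmod1$, and hence that $|u_i(gs)|\ge\dist(u_i(s),\Z)$. Summing over $g\in S_i$ and using (\ref{eq:fold}), we get
$$|S_i|\cdot\dist(u_i(s),\Z)\le\|u\|_1.$$
By (\ref{eq:fold}) again, $\dist(u_i(s),\Z)\to\dist(u(s),\Z)>0$. So $|S_i|$ is bounded.
\end{proof}

\section{Counting models: lower bound}\label{sec:lower}

Coding the equidistributed points by $P$ produces enough models.

\begin{thm}\label{thm:lower}
$h\big(\{\Gamma_i\},X_f,\mu_f\big)\ge\gr$.
\end{thm}

\begin{proof}
Let $U$ be a neighborhood of $\nu=P_*\mu_f$. Since $P$ is continuous $\mu_f$-almost everywhere, the mapping theorem provides a neighborhood $V$ of $\mu_f$ with $P_*V\subset U$. If $x\in X_i$ and $m_x\in V$, then $P(x)\in A^{G_i}$ and $m_{P(x)}=P_*m_x\in U$. As $P$ is injective, theorem \ref{thm:equi} gives $|\Omega_i(U)|\ge|X_i|/2$ for all large $i$. Now apply (\ref{eq:entropy}).
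\end{proof}

Together, theorems \ref{thm:upper} and \ref{thm:lower} prove theorem \ref{thm:periodic}.

\section{Periodic points and the determinant}\label{sec:det}

The last step is the following result of Deninger and Schmidt [DS07, corollary 5.3 and theorem 6.1].

\begin{prop}\label{prop:det}
$\lim_{i\to\infty}N_i^{-1}\log|X_i|=\log\det f$.
\end{prop}

\begin{proof}
Put $b:=f^*f$. The transpose of $T_i$ is $y\mapsto yf$, so the positive matrix $B_i:=T_i^{t}T_i$ acts by $y\mapsto yb$. Convolution by $u\in l^1(\Gamma)$ has norm at most $\|u\|_1$, both on $l^2(G_i)$ and on $l^2(\Gamma)$. Applying this to $b$ and $b^{-1}$ shows that the spectra of $b$ and of every $B_i$ lie in $I:=[\|f^{-1}\|_1^{-2},\|f\|_1^2]\subset(0,\infty)$.

Let $q$ be a real polynomial and $u:=q(b)$. Then $q(B_i)$ is right convolution by $u$, so all of its diagonal entries equal $u_i(e)$. By (\ref{eq:fold}),
$$N_i^{-1}\Tr\, q(B_i)=u_i(e)\longrightarrow u(e)=\tr\,q(b).$$
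Both $N_i^{-1}\Tr\,q(B_i)$ and $\tr\,q(b)$ are integrals of $q$ against probability measures on $I$. By the Weierstrass theorem, the convergence therefore holds for every continuous function $q$ on $I$. Taking $q=\frac12\log$ and using (\ref{eq:order}), we obtain
$$\frac{\log|X_i|}{N_i}=\frac{\Tr\log B_i}{2N_i}\longrightarrow\tfrac12\,\tr\log b=\log\det f.\qedhere$$
\end{proof}

Thus $\gr=\log\det f$, and theorem \ref{thm:periodic} yields theorem \ref{thm:main}.

\end{document}
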